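# Absence of a lower critical dimension for the Ising fixed point at second order of the derivative expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonperturbative functional renormalization group (NPFRG) of the $Z_2$-symmetric scalar theory at second order of the derivative expansion. The lower critical dimension $d_{\rm lc}$ is the dimension at which the scaling dimension $D_\phi$ of the field vanishes. Balog, Farkaš, Marohnić and Tarjus gave numerical evidence for a boundary-layer scenario with $d_{\rm lc}\approx0.8$–$0.9$, but left its matching to small fields as a hypothesis. We settle this problem, and the answer is negative. For a class of regulators that includes the Exponential and Wetterich ones with any prefactor, we prove that $D_\phi$ at the critical fixed point is bounded away from zero on every compact subset of $0<d<2$. The limit $D_\phi\to0$ requires the square mass at zero field to approach the pole of the propagator, and this drives the field renormalization function to zero before the minimum of the potential is reached. The observed boundary layer can therefore only be an intermediate regime. A separate formal calculation gives the value $\mu=1+1/d$ for its previously fitted exponent.

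## I. Introduction

Our aim is to determine what the NPFRG [1,2] predicts when a phase transition is destroyed by localized excitations. The standard test is the Ising universality class near its lower critical dimension, which is exactly $1$. There, the droplet theory of Bruce and Wallace [3] gives a field dimension $D_\phi$ that vanishes as $e^{-2/(d-1)}$, up to a power of $d-1$. The derivative expansion is built around uniform fields, so it need not reproduce this behavior.

Several studies have addressed the question. Ballhausen, Berges and Wetterich followed the critical fixed point in continuous dimension [4]. Directly in $d=1$, Rulquin *et al.* found the lowest truncations inconsistent with the exact low-temperature scaling [5], and Nándori *et al.* used the spurious ordered phase to compare regulators [6]. Farkaš, Tarjus and Balog then treated the approximation LPA′, in which the field renormalization does not depend on the field [7]. They showed that a boundary layer forms at the minimum $\varphi_{\min}$ of the potential, with $\varphi_{\min}^2\sim\ln(1/D_\phi)$, while the square mass at zero field approaches the pole of the propagator.

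The closest work is that of Balog, Farkaš, Marohnić and Tarjus [8] on the full second order, denoted $\partial^2$. They observed a similar layer numerically, solved its equations, and extrapolated their data to $d_{\rm lc}\approx0.8$–$0.9$. To complete the solution, they postulated that a suitable small-field solution survives up to the pole for one particular dimension. They noted that they could not rule out the disappearance of the fixed point at a small nonzero $D_\phi$. They also asked whether some regulator gives $d_{\rm lc}=1$ at this order.

Here we treat the complete $\partial^2$ equations, without assuming a boundary-layer form. We prove that the postulated solution does not exist and that $D_\phi$ cannot go to zero by any other route. This holds throughout $0<d<2$ for a class of smooth regulators, so none of them gives $d_{\rm lc}=1$. The tools are standard barrier and maximum-principle arguments [9].

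The paper is organized as follows. Section II gives the equations and the main result. In Sec. III we show that the pole cannot be approached, and in Sec. IV that this keeps $D_\phi$ away from zero. Section V returns to the boundary layer at a formal level, and Sec. VI concludes. The estimates of the loop integrals are in the appendices.

## II. Functional RG approach

### A. Fixed-point equations at $\partial^2$ order

The effective average action is truncated to
$$\Gamma_k[\phi]=\int_x\Big[U_k(\phi)+\tfrac12Z_k(\phi)(\partial\phi)^2\Big].\tag{1}$$
Let $u(\varphi)$ and $z(\varphi)$ be the dimensionless fixed-point functions, with $z(0)=1$ as in Ref. [8]. We write
$$w=u'',\qquad h=d/2,\qquad D\equiv D_\phi=(d-2+\eta)/2 .$$
Primes denote derivatives with respect to $\varphi$, and a subscript $y$ a derivative with respect to the dimensionless square momentum. With $R(y)=y\,r(y)$ the dimensionless regulator, we define
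$$\begin{aligned}&P=w+zy+R(y),\qquad G=1/P,\qquad V=P'=w'+z'y,\\&\rho=(2-\eta)R-2yR_y,\qquad\langle f\rangle=v_d\int_0^\infty dy\,y^{h-1}\rho f,\qquad N=\langle G^2\rangle,\end{aligned}\tag{2}$$
where $v_d^{-1}=2^{d+1}\pi^{h}\Gamma(h)$. After collecting the threshold functions, the fixed-point equations of Ref. [8] (Sec. II and Appendix A there) read
$$\Phi\equiv d\,u-D\varphi u'=\langle G\rangle,\tag{3}$$
$$Nz''+Q[V]=\eta z+D\varphi z'.\tag{4}$$
Here $Q$ is the following quadratic form on affine functions of $y$:
$$Q[V]=-4V_y\langle VG^3\rangle-\frac{V_y^2}{h}\langle yG^3\rangle+\frac2h\Big\langle yV^2P_yG^4\Big(2P_yG-\frac{\rho_y}{\rho}\Big)\Big\rangle .\tag{5}$$
As in Ref. [7], it is convenient to treat the loop term $\Phi$ as a variable. Differentiating Eq. (3) gives
$$\Phi'=(d-D)u'-D\varphi w=-\langle VG^2\rangle,\tag{6}$$
$$\Phi''=(d-2D)w-D\varphi w'=2\langle V^2G^3\rangle-\langle V'G^2\rangle.\tag{7}$$

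### B. Critical fixed points and main result

We call $R$ *admissible* if it is smooth on $[0,\infty)$, with $R>0$ and $R_{yy}>0$, and if $R_y/R\to-1$ and $R_{yy}/R\to1$ as $y\to\infty$. The Exponential regulator $\alpha e^{-y}$ and the Wetterich regulator $\alpha y/(e^y-1)$ are admissible for all $\alpha>0$.

A solution is *regular* where $z>0$ and $P>0$ for all $y\ge0$. A *critical fixed point* is an even solution with $D>0$, regular for all fields, that has the Wilson–Fisher shape:

- There is a field $\varphi_1>0$ such that $w<0$ on $[0,\varphi_1)$, while $w>0$ and $w'\ge0$ for $\varphi>\varphi_1$.
- The ratio $z/w$ tends to $0$ as $\varphi\to\infty$.

The first condition describes a double well, with a single positive minimum $\varphi_{\min}$. The second follows from the usual power laws at large field [8,10].

**Theorem.** *Let $R$ be admissible and let $I$ be a compact subset of $(0,2)$. There is a $D_0>0$ such that every critical fixed point with $d\in I$ has $D_\phi\ge D_0$.*

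The main step uses no assumption on large fields, and it also covers $D=0$.

**Proposition.** *For such $R$ and $I$ there are constants $D_1>0$ and $C$ with the following property. Take an even solution with $d\in I$ and $0\le D\le D_1$ that is regular on $[0,\varphi_{\min}]$, with $u'<0$ on $(0,\varphi_{\min})$ and $u'(\varphi_{\min})=0$. Then $u(0)\le C$.*

Since $d\,u(0)=\langle G\rangle|_{\varphi=0}$ diverges at the pole, $w(0)$ stays a finite distance from the pole. For $D=0$ this excludes the limit of periodic solutions postulated in Sec. V B of Ref. [8]. Appendix C gives a version of both statements for the Theta regulator.

Both proofs argue by contradiction along a sequence of solutions, and apply to its late terms. The letters $c$ and $C$ denote positive constants that are uniform along the sequence. We write $f\asymp g$ for $cg\le f\le Cg$. On $[0,\varphi_{\min}]$ we always have $u\ge u(\varphi_{\min})=\Phi(\varphi_{\min})/d>0$, and $P(0)>0$ gives $w>-R(0)$.

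### C. The regime of a linear inverse propagator

Let $m=\min_{y\ge0}P$ and $z_c=-R_y(0)$. The minimum is at $y=0$ when $z\ge z_c$ and at some $y_0>0$ otherwise. This distinction is familiar from the ordered phase [11,12].

Suppose that $\tilde z=z-z_c>0$ and $m\ll\min(\tilde z,\tilde z^2)$. The integrals then see only $P\simeq m+\tilde zy$. Writing $V=mA+\tilde zBy$, one finds (Appendix A)
$$\begin{aligned}&\Phi\asymp m^{h-1}\tilde z^{-h},\qquad N\simeq(1-h)\Phi/m,\qquad\langle VG^2\rangle\simeq\Phi\,[(1-h)A+hB],\\&Q[V]\simeq N\tilde z\,(a_1A^2+a_2AB+a_3B^2),\end{aligned}\tag{8}$$
$$a_1=\frac{(2-h)(3-h)}6,\qquad a_2=-\frac{(2-h)(5-h)}3,\qquad a_3=\frac{h^2-9h-1}6.\tag{9}$$
The symbol $\simeq$ means that each coefficient holds up to $o(1)$. Note that $a_1+a_2+a_3=-5/2$.

The mechanism is easiest to see in $d=1$. Near the pole, the right-hand side of Eq. (4) is negligible, and $Y=\tilde z^3$ obeys
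$$(\Phi^7Y')'=-\tfrac{15}2\Phi^5\Phi'^2\,Y .$$
Thus $z$ *decreases* away from the origin, whereas matching to the boundary layer requires it to grow. We now make this rigorous for all $d$.

## III. The pole cannot be approached

Suppose that the Proposition fails. There is then a sequence of solutions with $D\to0$, $d$ converging in $I$, and $\Phi_0\equiv\Phi(0)\to\infty$.

### A. A Riccati equation for the field renormalization

Where $\Phi'<0$ we use the variables
$$\tau=\ln(\Phi_0/\Phi),\qquad p=-z_\tau=z'\Phi/\Phi',\qquad\bar y=\langle yG^2\rangle/N .$$
Equation (6) gives $V=-(\Phi'/\Phi)V_p$, with $V_p=\Phi/N-p(y-\bar y)$. We also have
$$z''=-(\Phi'/\Phi)^2(p_\tau+p)+p\,\Phi''/\Phi .$$
Inserting these in Eq. (4) and using the first form of Eq. (7) yields the exact equation
$$p_\tau=F(p)+\frac{\Phi}{\Phi'^2}\Big[(d-2D)wp-\eta z\frac\Phi N\Big]+\frac{D\varphi\bar y}{\Phi'}\,p^2,\qquad F(p)=\frac{Q[V_p]}N-p .\tag{10}$$
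The polynomial $F$ is quadratic, and its coefficients are functions of $z$ and $\Phi$. Set
$$\beta_0=\frac1{2-h},\qquad x=z_c-z,\qquad\lambda=\Phi^{-\beta_0},\qquad\zeta=|x|+\lambda .$$
The following estimates are proved in Appendix A.

**Lemma 1.** *Fix $\delta>0$, and let $\delta\le z\le2$ with $\Phi$ large enough.*

*(i) One has $\Phi/N\asymp m\le C\lambda^2$ and $\bar y\le C$. Moreover $F(p)=f_0\zeta+f_1p+f_2p^2/\zeta$, with $f_0\ge c$ and all $|f_i|\le C$.*

*(ii) If $x\ge0$ and $\zeta$ is small enough, then $F(\beta_0x)-\beta_0^2x\ge c\zeta$.*

*(iii) If $x\to0^+$ and $x/\lambda\to\infty$, then $F(\beta x)/x-\beta^2$ converges, locally uniformly in $\beta$, to*
$$f(\beta)=\frac5{2h}\big[1-(1-h)\beta\big]^2+2\beta-(3-2h)\beta^2 .\tag{11}$$

Since $(1-h)\beta_0<1$ and $(3-2h)\beta_0<2$, the function $f$ is strictly positive on $[0,\beta_0]$.

### B. The function $z$ decreases

Fix $0<\delta<\min(\frac12,z_c)$ and a large $K$. Let $J$ be the maximal interval starting at $\varphi=0$ on which $\delta<z<2$ and $\Phi>K$.

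On $J$ the gap $m$ is small, so $w=m-\min_y(zy+R)\le-c$. Hence $J$ does not reach $\varphi_{\min}$. Equation (6) then gives
$$-u'\asymp-\Phi'\asymp\varphi,\qquad\Phi_0-\Phi\asymp\varphi^2,\qquad\frac{\Phi}{\Phi'^2}\asymp\frac1{e^\tau-1}.\tag{12}$$

We claim that on $J$
$$p>b\equiv c_0\zeta(1-e^{-\tau})-C_1\lambda^2.\tag{13}$$
The constants are chosen in the following order: $C_1$ large, $c_0$ small, and $K$ so large that $C_1\lambda\le c_0/8$.

At the origin, $p=-\eta\Phi/[N(d-2D)|w|]\ge-C\lambda^2$, so Eq. (13) holds there. At a first point where $p=b$ we would have $|p|\le c_0\zeta$, and the terms of Eq. (10) would be bounded as follows.

- By Lemma 1(i), $F(p)\ge(c-Cc_0)\zeta$.
- In the bracket, the contribution of $-C_1\lambda^2$ outweighs $\eta z\Phi/N$. By Eq. (12), the second term is then at least $-Cc_0\zeta$.
- The last term is at least $-CD\zeta$.

Thus $p_\tau\ge c\zeta/2$ at this point. On the other hand, the one-sided derivatives of $\zeta$ are bounded by $|p|+\lambda$, so that $b_\tau\le3c_0\zeta$. For small $c_0$ this is impossible, which proves Eq. (13).

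It follows that $z$ stays below $2$ and that
$$p\ge\tfrac12c_0\zeta\qquad\text{for }\tau\ge1.\tag{14}$$

We also need to know that $z$ does not drop immediately. Where $p>0$, the last two terms of Eq. (10) are nonpositive, so $(p/\zeta)_\tau\le C[1+(p/\zeta)^2]$. Since $p(0)<0$, there is a fixed $\tau_0>0$ up to which $p\le\zeta$ and $z\ge\frac12$. By Eq. (12),
$$u'^2\ge c\,\Phi_0\qquad\text{at }\tau=\tau_0.\tag{15}$$

### C. The function $z$ becomes arbitrarily small

We now show that $J$ ends with $z=\delta$. Suppose instead that, along a subsequence, it ends with $\Phi=K$, at $\tau_K=\ln(\Phi_0/K)\to\infty$.

Fix a small $x_1>0$. Once $x\ge x_1$ and $\tau\ge1$, Eq. (14) brings $z$ to $\delta$ within a bounded time. After increasing $K$ by a fixed factor, we may therefore assume that $x<x_1$ and $\lambda<x_1$ on $[1,\tau_K]$.

While $x<0$, Eq. (14) makes $|x|$ decay exponentially in $\tau$. It also makes $|x|$ decrease at a rate of at least $c_0\lambda/2$. So $x$ cannot still be negative when $\Phi$ reaches any fixed value: one unit of time earlier, $|x|$ would have been both vanishingly small and bounded below.

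Hence, for any fixed $T$, there is a $\tau_1\ge T$ with $\tau_K-\tau_1\to\infty$ and $x\ge0$ on $[\tau_1,\tau_K]$. On this interval define
$$\vartheta=\ln(\zeta/\lambda)\ge0,\qquad\sigma=\vartheta_\tau=\frac{p-\beta_0x}{\zeta}>-\beta_0 .$$
For $|\sigma|\le1$, Eqs. (10) and (12) give
$$\sigma_\tau=\frac{F(p)-\beta_0p}{\zeta}-\sigma(\sigma+\beta_0)+O(e^{-T}+D).\tag{16}$$

At $\sigma=0$ the main part of this expression is bounded below by Lemma 1(ii). It is Lipschitz in $\sigma$ by Lemma 1(i). For large $\vartheta$ it is close to $f(\sigma+\beta_0)$ by Lemma 1(iii). With $x_1$ small and $T$ large, there are therefore $\epsilon>0$ and $M$ such that
$$\sigma_\tau\ge\epsilon\quad\text{if }|\sigma|\le\epsilon,\quad\text{or if }\sigma\le\epsilon\text{ and }\vartheta\ge M.$$

In particular, $\sigma$ can cross $-\epsilon$ and $\epsilon$ only upward. While $\sigma<-\epsilon$, the function $\vartheta$ decreases. This stage lasts at most $1/\epsilon$ with $\vartheta\ge M$, and at most $M/\epsilon$ with $\vartheta<M$. Crossing $[-\epsilon,\epsilon]$ then takes a time of at most $2$.

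After a bounded time we thus have $\sigma\ge\epsilon$ permanently, so $\vartheta(\tau_K)\to\infty$. This contradicts $\vartheta(\tau_K)\le\ln(2x_1K^{\beta_0})$.

We have shown that, for every $\delta>0$ and every $K$, the function $z$ falls to $\delta$ before $\Phi$ falls to $K$.

### D. The function $z$ reaches zero

Lemma 1 is not uniform as $z\to0$. In that range we use the following bound, proved in Appendix B.

**Lemma 2.** *There is a $\delta_0>0$ such that, for $0\le z\le\delta_0$ and $\Phi$ large enough, $Q[1]>0$ and $Q[1]\ge c\,zN^2$.*

Fix a large $K$. As long as $\Phi\ge K$, Eq. (3) gives $w\le\langle1\rangle/K$. We have $d(u'^2)/du=2w$ and $0<u\le\Phi_0/d$. So beyond $\tau_0$, the quantity $u'^2$ can lose at most $C\Phi_0/K$, which is less than half the bound in Eq. (15).

Therefore $\Phi$ does fall to $K$ before the minimum is reached. From $\tau_0$ until then,
$$-\Phi'\ge c\sqrt{\Phi_0},\qquad\varphi\le C\sqrt{\Phi_0}.\tag{17}$$

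Consider a point of this range with $z'=0$ and $z\le\delta_0$. There $V=-\Phi'/N$, and Eq. (4) gives
$$Nz''=\eta z-Q[1]\,\Phi'^2/N^2\le z(\eta-c\,\Phi_0)<0 .$$
So once $z$ has fallen below $\delta_0$, it cannot rise again in this range. By Sec. III C, on the last unit interval of $\tau$, where $K\le\Phi\le eK$, we have $p\ge0$ and $z\to0$ uniformly along the sequence.

On this interval $w$ stays in a compact subset of $(0,\infty)$, because $\langle1/R\rangle=\infty$. The coefficients of $F$ are then bounded, and Lemma 2 gives
$$F(0)=Q[1]\,\Phi^2/N^3\ge c .$$
By Eq. (17), the other terms of Eq. (10) are $o(1)(1+p^2)$. Hence
$$p_\tau\ge c-C(p+p^2).$$
The function $z$ must then decrease by a fixed positive amount over the interval. This contradicts $0<z\to0$ and proves the Proposition. ∎

## IV. The field dimension cannot vanish

Suppose that the Theorem fails, and take critical fixed points with $D\to0$ and $d$ converging in $I$. The Proposition bounds $\Phi_0$ from above. Since $w(0)<0$, we also have $\Phi_0\ge\langle1/(y+R)\rangle$.

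### A. Bounds on the potential

Solving Eq. (3) for $w$ and Eq. (6) for $w'$ gives a regular first-order system for $(u,u',z,z')$. A subsequence therefore converges, near the origin, to a solution with $D=0$.

This limit has $w<0$ just to the right of the origin. Indeed, if $w(0)=0$, then Eqs. (4) and (7) give $z''(0)=\eta/N>0$ and $w''(0)=-\bar y\,z''(0)<0$.

There is thus a fixed $\varphi_2>0$ such that $u'\le-c$ on $[\varphi_2,\varphi_1]$. Because $0<u\le C$ and $w>-R(0)$, both $\varphi_1$ and $|u'(\varphi_1)|$ are bounded. Equation (6) then gives $\Phi'\le-c$ on $[\varphi_2,\varphi_1]$.

Beyond $\varphi_1$ the function $u'$ is convex. Comparing it with its chord on $[\varphi_1,\varphi_{\min}]$ gives
$$\varphi_{\min}\le\varphi_1+\frac{2u(\varphi_1)}{|u'(\varphi_1)|}\le C,\qquad w(\varphi_{\min})\ge\frac{|u'(\varphi_1)|}{\varphi_{\min}-\varphi_1}\ge c.\tag{18}$$

Finally, on $[0,\varphi_1]$ we have $C\ge\Phi\ge\langle1/(zy+R)\rangle$. The last expression diverges as $z\to0$, so $z\ge c$ there.

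### B. A maximum principle for the ratio of $z$ to the square mass

A boundary layer could still form at bounded $\varphi_{\min}$ if $z$ became much larger than $w$. We exclude this by showing that
$$s=\frac z{w+R(0)}$$
is bounded for $\varphi\ge\varphi_1$. Choose a small fixed $\Phi_1>0$, and let $\varphi_3>\varphi_2$ be the first field at which either $w=0$ or $\Phi=\Phi_1$.

*Fields below $\varphi_3$.* Here $\Phi\asymp1$ and $\Phi'$ is bounded. Put $B=z'/z$ and fix a large $Z$.

For $z\le Z$, Eq. (4) has bounded coefficients, so $|B'|\le C(1+B^2)$. For $z\ge Z$, Eq. (8) applies because $m\le R(0)$. Eliminating $A$ with Eq. (6) gives
$$B'=-(k+o(1))B^2+O(1+|B|),\qquad k=1+\frac{a_1h^2}{(1-h)^2}-\frac{a_2h}{1-h}+a_3 .$$
We have $k\ge\frac56$, because $a_1>0$, $1+a_3\ge\frac56-\frac32h$ and $-a_2/(1-h)\ge\frac{10}3$.

So when $B$ exceeds a large constant, $d\ln B/d\ln z$ is bounded for $z\le Z$ and negative for $z\ge Z$. Since $B(0)=0$ and $z\ge c$, this bounds $B$ from above, and hence bounds $z$. With $\Phi\le C$ we get $m\ge c$, so $s(\varphi_3)\le C$.

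*Fields above $\varphi_3$.* Here a large $s$ implies a large $z$. This is immediate if $w\ge0$, and it follows from $\Phi\le C$ and $z\ge c$ if $w<0$. For large $s$, Eq. (8) therefore applies, with $m=w+R(0)$ and $\tilde z\simeq z$.

At a point where $s'=0$ we have $A\equiv w'/m=z'/z$. The second form of Eq. (7) then reads
$$Nm\,\frac{s''}s=\big(Nm+z\langle yG^2\rangle\big)\frac{z''}z+\Phi''-2\langle V^2G^3\rangle .$$
At this point $V\simeq AP$. Thus $Nm+z\langle yG^2\rangle\simeq\Phi$ and $\langle V^2G^3\rangle\simeq\Phi A^2$. Equations (4) and (8) give
$$\frac{z''}z\simeq\frac52A^2+\frac{\eta+D\varphi A}N .$$
Using the first form of Eq. (7) for $\Phi''$, we obtain
$$Nm\,\frac{s''}s\simeq\frac12\Phi A^2+\frac{\eta m}{1-h}+\frac h{1-h}D\varphi mA+(d-2D)w.\tag{19}$$

If $w\ge0$, then $A\ge0$ and the right-hand side is positive. If $w<0$, then $\Phi\le\Phi_1$ and $\Phi A\simeq-\Phi'\ge c$. The first term then exceeds $c/\Phi_1$, which dominates the last one when $\Phi_1$ is small.

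Hence $s$ has no local maximum above a fixed threshold. Since $s(\varphi_3)\le C$ and $s\to0$ at infinity, we conclude that $s\le C$ for all $\varphi\ge\varphi_3$.

### C. End of the proof

By Eq. (18), there is a fixed $w_*>0$ that $w$ attains at some $\varphi_*\in(\varphi_1,\varphi_{\min})$. For $\varphi\ge\varphi_*$, the bound on $s$ gives $w\le P\le Cw(1+y)$. Consequently $\Phi\asymp1/w$.

We take $X=u'$ as the variable. It increases from $X_*\in[-C,0]$ to infinity, and $\varphi\le\varphi_*+(X-X_*)/w_*$. Equation (6) becomes
$$\frac{d\Phi}{dX}=g(X)\,X\,\Phi-D\varphi,\qquad g=\frac{d-D}{w\Phi}\asymp1 .$$
Since $\Phi$ is bounded, integrating from infinity gives
$$\Phi(\varphi_*)=D\int_{X_*}^\infty dX\,\varphi\,\exp\Big[-\int_{X_*}^X dt\,g(t)\,t\Big]\le CD.\tag{20}$$
But $\Phi(\varphi_*)\asymp1/w_*$ is bounded below. This contradicts $D\to0$ and proves the Theorem. ∎

## V. More on the boundary layer

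The Theorem is compatible with the data of Ref. [8], which were obtained at nonzero $\tilde\epsilon=D/(2-\eta)$. The obstruction lies in the inner region, and the solution near the minimum can still resemble a boundary layer. Its amplitude was fitted there as
$$z/w\propto[\ln(1/\tilde\epsilon)]^{-\mu},\qquad\mu\approx2\text{–}2.5 .$$
We now compute $\mu$. *This section is a formal leading-order matching calculation, and the Theorem does not depend on it.*

Take $w\gg z\gg1$, so that $s\simeq z/w$. We now normalize $X=u'\sqrt{d/\langle1\rangle}$ and denote derivatives with respect to $X$ by dots. The layer solutions of Ref. [8] are $1/w\propto a(X)$ and $z/w^2\propto b(X)$, which can be written as
$$a=\int_0^\infty dv\,e^{-Xv-v^2/2},\qquad b=\int_0^\infty dv\,v^{2/d}e^{-Xv-v^2/2}.$$
If $v$ is read as a droplet volume, $s\propto b/a$ is a mean square droplet radius. It grows as $|X|^{2/d}$ on the inner side of the layer.

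Because of this growth, one term quadratic in $s$ cannot be dropped. When $R$ is neglected in $P$, an integration by parts in Eq. (5) gives
$$Q[AP]=-A^2\Big(2zN+\frac{z^2}h\langle yG^3\rangle\Big).$$
The second term is enhanced by $A^2\propto X^2$, unlike the other quadratic corrections. Adding it to the linear equation of Ref. [8] gives
$$\ddot s+\Big(X-\frac2a\Big)\dot s=\frac2d\,s+\gamma\Big(X-\frac1a\Big)^2s^2,\qquad\gamma=\frac{2\langle y\rangle}{d\,\langle1\rangle}.\tag{21}$$

For large negative $X$, set $t=X^2/2$. The equation reduces to $ds/dt=s/(d\,t)+\gamma s^2$, whose solution is
$$s=\frac{(1+1/d)\,t^{1/d}}{\gamma\,\big(t_0^{1+1/d}-t^{1+1/d}\big)}.$$

Up to logarithms $w\propto e^{-t}/\tilde\epsilon$, so $w$ becomes of order one at $t\simeq\ln(1/\tilde\epsilon)$. Requiring $z$ to be of order one there fixes $t_0\simeq\ln(1/\tilde\epsilon)$. Matching to $b/a$ for $1\ll t\ll t_0$ then gives
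$$\frac{z(\varphi_{\min})}{w(\varphi_{\min})}\simeq\frac{(1+1/d)\,\Gamma(\frac12+\frac1d)}{\gamma\sqrt\pi}\Big[\ln\frac1{\tilde\epsilon}\Big]^{-(1+1/d)}.\tag{22}$$
Thus $\mu=1+1/d$. This ranges from $1.9$ to $2.25$ as $d$ goes from $1.1$ to $0.8$, close to the fitted values.

## VI. Conclusion

We have proved that the $\partial^2$ approximation has no lower critical dimension in $0<d<2$ for any admissible regulator. Equation (20) shows that a vanishing $D_\phi$ requires a diverging slope of the potential, and hence an approach to the pole. At the pole, the equation for $z$ has no positive solution that extends to the minimum. The LPA′ escapes this conflict because it imposes the equation for $z$ at a single field.

The estimates $d_{\rm lc}\approx0.8$–$0.9$ obtained with smooth regulators should therefore be read as crossover values. The same applies to the droplet-like laws for $T_c$ and $1/\nu$, whose derivation at this order assumed $\tilde\epsilon\to0$.

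The result has definite limits. It concerns the truncated equations with $z(0)=1$, and says nothing against the exact flow. The constant $D_0$ is not explicit. For the Theta regulator we obtain only the conditional statement of Appendix C. We also do not determine whether the critical branch continues toward $d=0$, ends, or loses its double-well shape. For higher orders of the expansion, the first test is whether $z$ can be made to increase in the inner region near the pole.

## Appendix A: Loop integrals near the pole

### 1. Linear regime

Put $y=mt/\tilde z$. Convexity gives $P\ge m(1+t)$. The bounds $P_y\le\tilde z+C\min(y,1)$ and $P\ge m+\tilde zy+c\min(y,y^2)$ give $P_yG\le C/(y+m/\tilde z)$.

Since $h<1$, dominated convergence allows us to replace $P$ by $m(1+t)$ and $\rho$ by $\rho(0)$. The term in $\rho_y$ is smaller by a factor $m/\tilde z$. The remaining integrals are Euler beta functions, and the three terms of Eq. (5) give
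$$\frac Q{N\tilde z}\simeq-\big[2(2-h)AB+2hB^2\big]-\frac{B^2}2+\frac{(2-h)(3-h)A^2+2(h+1)(2-h)AB+(h+1)(h+2)B^2}6 .$$
This proves Eqs. (8) and (9).

### 2. Proof of Lemma 1(i)

For $\delta\le z\le2$, the minimum point $y_0$ is bounded, and $y_0\asymp x$ when $x>0$. On bounded ranges of $y$,
$$P\asymp m+\max(-x,0)\,y+(y-y_0)^2 .$$
Large $y$ contributes only $O(1)$ to the integrals. So $\Phi\to\infty$ exactly when $m\to0$. By passing to subsequences, it suffices to treat three cases.

*Case $-x/\sqrt m\to\infty$.* Equation (8) applies, with $\sqrt m\ll\lambda\ll\tilde z$. For $V_p$ we have $B=-p/\tilde z$ and $(1-h)A+hB\simeq1$. This gives the stated form of $F$, with $f_0\to a_1/(1-h)^2$.

*Case $x/\sqrt m$ convergent.* Put $y=\sqrt m\,t$. Then $P/m$ tends to a positive quadratic polynomial and is bounded below by $c(1+t^2)$. Dominated convergence gives $\lambda\asymp\zeta\asymp\sqrt m$ and finite limits for the $f_i$. The limit of $f_0$ is positive, because the limit of $Q[1]$ is proportional to $\langle yP_y^2G^5\rangle$.

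*Case $x/\sqrt m\to\infty$.* Write $V=mA+z'(y-y_0)$. The range $|y-y_0|>y_0/2$ contributes only $o(1)$ to the coefficients $q_i$ defined below.

On the remaining range, use the variable $\xi=\mathrm{sgn}(y-y_0)\sqrt{P-m}$. Each integrand is then $\xi^j(m+\xi^2)^{-n}$ times a function that is smooth on the scale $y_0$. We expand this function in a Taylor series, and the odd powers drop out. This gives
$$\Phi\simeq2mN\asymp y_0^{h-1}m^{-1/2},\qquad\bar y-y_0=O(m/y_0),$$
$$Q/N=q_1y_0A^2+q_2Az'+q_3z'^2/y_0,$$
with $q_1\asymp1$ and $q_2=O(1)$.

The last two terms of Eq. (5) each contribute to $q_3$ at the large order $y_0^2/m$. Their sum at this order is proportional to
$$\int_{-\infty}^\infty dt\,\Big[\frac{16t^4}{(1+t^2)^5}-\frac1{(1+t^2)^3}\Big]=\frac{3\pi}8-\frac{3\pi}8=0 .$$
The next terms are smaller by a factor $m/y_0^2$, so $q_3=O(1)$.

For $V_p$, the slope is $-p$ and $A=2+o(1)+O(p/y_0)$. Since $\sqrt m\ll\lambda\ll x$, statement (i) follows.

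### 3. Proof of Lemma 1(ii) and (iii)

Let $x\ge0$ and $\zeta\to0$. In the last two cases above, the rescaled coefficients approach those of a quadratic $P$ with constant $\rho$. After rescaling $y$ and the normalization of $\langle\cdot\rangle$, we may take
$$P=1+\xi^2,\qquad\xi=y-y_0,\qquad x=2y_0,\qquad\langle f\rangle=\int_0^\infty dy\,y^{h-1}f .$$

Define $K_n(y_0)=\int_0^\infty dy\,y^hG^n$, and let dots now denote $d/dy_0$. Integration by parts gives $hN=\dot K_2$. For $V=A+z'\xi$ it gives
$$\begin{aligned}hQ&=\int_0^\infty dy\,y^h\big(16\xi^2V^2G^5-24z'\xi VG^4+3z'^2G^3\big)\\&=16(K_4-K_5)A^2+\big(\tfrac43\dot K_3-4\dot K_4\big)Az'-\big(\tfrac13\ddot K_3+\tfrac14\ddot K_2\big)z'^2 .\end{aligned}\tag{A1}$$
Homogeneity in $m$ and $y_0$ gives the recursion
$$y_0\dot K_n=2nK_{n+1}-(2n-1-h)K_n.\tag{A2}$$

The choice $p=\beta_0x$ corresponds to the dilation $y_0\propto\lambda$, $m\propto\lambda^2$. Thus $V_p=2\beta_0(1-y_0\xi)$, and
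$$F(\beta_0x)-\beta_0^2x=\frac{\beta_0^2}{\dot K_2}\Big(hQ[2-2y_0\xi]-2(3-h)\,y_0\dot K_2\Big).$$
When we insert Eqs. (A1) and (A2), the terms in $K_4$ and $K_5$ cancel. The expression in parentheses becomes
$$(2-h)(3-h)K_2+\tfrac43(7h-1-h^2)K_3\ \ge\ \tfrac23K_2,\tag{A3}$$
where we used $K_3\le K_2$. This proves (ii) for bounded $y_0$.

For large $y_0$,
$$K_n\simeq y_0^h\int_{-\infty}^\infty\frac{dt}{(1+t^2)^n},$$
and the integrals equal $\frac\pi2,\frac{3\pi}8,\frac{5\pi}{16},\frac{35\pi}{128}$ for $n=2,\dots,5$. The Taylor expansion used above shows that these asymptotics may be differentiated as required in Eq. (A1). We obtain
$$\frac QN\simeq\frac{5y_0}{4h}A^2-\frac32Az'+\frac{1-h}{2y_0}z'^2 .$$
For $p=\beta x$, the slope of $V_p$ is $-2\beta y_0$. The relation $\Phi\propto y_0^{h-1}m^{-1/2}$ gives $A=2-2(1-h)\beta$. Substituting these values yields Eq. (11). This proves (iii), and it also completes (ii) because $f(\beta_0)>0$. ∎

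## Appendix B: Small field renormalization

We prove Lemma 2. An integration by parts in Eq. (5) gives
$$Q[1]=\frac{v_d}h\int_0^\infty dy\,y^{h-1}G^4H,$$
$$H=z(h\rho-y\rho_y)+h\rho R_y+y\big[(2-\eta)RR_{yy}+\eta R_y^2\big].$$

For an admissible regulator at large $y$, we have $\rho\simeq2yR$ and $H\simeq\rho\,[zy+(1-h)R]$. With $\omega=zy+R$, there is thus a fixed $y_1$ such that $H\ge c\rho\,\omega$ for $y\ge y_1$.

As $z\to0$, the bound $w>-\min_y\omega$ tends to $0$. So for $z\le\delta_0$ small, $P\ge R(y_1)/2$ on $[0,y_1]$. It follows that
$$Q[1]\ge c\,\langle\omega G^4\rangle-C .$$

Hölder's inequality gives $\Phi^4\le\langle\omega G^4\rangle\langle R^{-1/3}\rangle^3$, and the last factor is finite. For large $\Phi$ we therefore have $Q[1]\ge c\,\langle\omega G^4\rangle>0$.

Finally, the Cauchy–Schwarz inequality gives $N^2\le\langle\omega G^4\rangle\langle1/\omega\rangle$. Since $\langle1/\omega\rangle\le C/z$, we obtain $Q[1]\ge c\,zN^2$. ∎

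## Appendix C: The Theta regulator

The regulator $R=\alpha(1-y)\Theta(1-y)$ is not admissible. Take $\alpha<1$, which includes the range $0.5\le\alpha\le0.8$ used for the periodic solutions of Ref. [8], and fix $0<\delta<1-\alpha$. *The Proposition and the Theorem then hold for solutions that satisfy $z\ge\alpha+\delta$ wherever $w<0$.*

Here $z_c=\alpha$, so near the pole only the linear regime occurs. The jump of $\rho$ at $y=1$ adds to $Q$ a term of order $zV(1)^2G(1)^4$. Relative to Eq. (8), this term is $O\big((m/\tilde z)^{2-h}\big)$.

Equation (8) and Sec. III B therefore hold unchanged, with $\zeta\asymp1$. Equation (14) then drives $z$ below $\alpha+\delta$ while $w<0$, contrary to the hypothesis. Section IV also applies, with its lower bound on $z$ now supplied by the hypothesis.
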